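# Short proofs of the tight bounds for unconstrained XOS maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filmus, Kawase, Kobayashi and Yamaguchi determined how well an XOS function on $n$ elements can be maximized with polynomially many value queries. The optimal ratio is $k-1$ for fixed width $k\ge2$, and $\Theta(n/\log n)$ in general if randomization is allowed. We give short, self-contained proofs of both results. The width-$k$ upper bound follows from one inequality about greedy steps, the general upper bound from a partition of the ground set, and both lower bounds from one lemma. The proofs also give more: the width-$k$ algorithm uses $2kn$ queries instead of $O(k^2n)$, the general algorithm is deterministic, and the lower bound for width three becomes $2^{\Omega(n)}$.

## 1. Introduction

Let $V$ be a set of $n$ elements. A *clause* is an additive function $f_i(X)=\sum_{v\in X}f_i(v)$ with real, possibly negative, weights. A function $f:2^V\to\mathbb R$ is *XOS of width $k$* if $f=\max(f_1,\dots,f_k)$ for some clauses $f_1,\dots,f_k$, not necessarily distinct. An algorithm may query values $f(X)$, but it does not see the clauses.

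Write $\mathrm{OPT}(f)=\max_X f(X)$ and $X+v=X\cup\{v\}$. For $\alpha\ge1$, a set $X$ is an *$\alpha$-maximizer* if $f(X)\ge \mathrm{OPT}(f)/\alpha$. A randomized algorithm is an *$\alpha$-approximation* if the expected value of its output is at least $\mathrm{OPT}(f)/\alpha$. As in [1], running time is measured by the number of queries.

### Previous results

To my knowledge, the best previous bounds are those of Filmus, Kawase, Kobayashi and Yamaguchi [1, Theorems 1–5]. The table compares their query bounds with ours. Here $\epsilon>0$ is fixed, and so is $k$ in the second row.

| Width | Ratio | Filmus et al. [1] | This paper |
|---|---|---|---|
| $k\ge2$ | $k-1$ | $O(k^2n)$ | at most $2kn$ |
| $k\ge3$ | $k-1-\epsilon$ | at least $2^{\Omega(n^{1/(k-1)})}$ | at least $2^{\Omega(n^{1/(k-2)})}$ |
| any | $\epsilon n$ | $O(n^{\lceil1/\epsilon\rceil})$ | $O(n)$ |
| any | $\epsilon n/\ln n$ | $O(n^{1+1/\epsilon}\ln n)$, randomized | $O(n^{1+(\ln2)/\epsilon})$, deterministic |
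| any | $o(n/\ln n)$ | at least $n^{\omega(1)}$ | at least $n^{\omega(1)}$ |
| any | $n^{1-\epsilon}$ | at least $2^{\Omega(n^{c})}$, some $c>0$ | the same, with $c=\epsilon$ |

They ask whether ratio $O(n/\log n)$ can be achieved deterministically [1, §2.2]. Amanatidis, Kleer and Schäfer [2] also prove the $n^{1-\epsilon}$ lower bound. I know of no other proof of the width-$k$ results.

### Results

**Theorem 1.** There is a deterministic algorithm that, without knowing $k$, finds a $(k-1)$-maximizer of any XOS function of width $k\ge2$ using at most $2kn$ queries. In particular, it solves width two exactly with at most $4n$ queries.

**Theorem 2.** For every integer $1\le b\le n$, there is a deterministic, nonadaptive algorithm that finds a $b$-maximizer of any XOS function using at most $b\,2^{\lceil n/b\rceil}$ queries. In particular, for fixed $\epsilon>0$, ratio $\epsilon n$ takes $O(n)$ queries and ratio $\epsilon n/\ln n$ takes $O(n^{1+(\ln2)/\epsilon})$ queries.

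In the lower bounds we assume that an algorithm queries its output. This costs at most one extra query.

**Theorem 3.** Consider either of the following settings.

1. The width is unrestricted, $n\ge2$, $\alpha\ge1$, and $T=e^{(n-1)/(8\alpha)}$.
2. The width $k\ge3$ and $\epsilon>0$ are fixed, $\alpha=k-1-\epsilon\ge1$, $n$ is large, and $T=2^{\Omega(n^{1/(k-2)})}$.

There is a distribution on instances such that, for every randomized algorithm and every $\delta\in(0,1)$, the first $\delta T$ queries include an $\alpha$-maximizer with probability at most $\delta$. Moreover, every randomized $\alpha$-approximation makes $\Omega(T/\alpha)$ queries in expectation on some instance.

Taking $\alpha=o(n/\ln n)$ or $\alpha=n^{1-\epsilon}$ in the first setting gives the last two rows of the table.

### What is new and what is borrowed

**Theorem 1** contains the main new idea. The algorithm of [1] covers $V$ by overlapping sets called cliques and compares three families of candidates: the cliques, certain extensions of them, and all unions of two cliques with one more element. Its analysis branches on whether an extension equals the optimum. We keep their test for recognizing subsets of cliques, but use a partition and a single greedy rule. The key observation is that, on a suitable pair of parts, only two clauses matter.

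**Theorem 2** replaces the sampling algorithm of [1] and its binomial estimates by one inequality, and answers their derandomization question. Exhaustive search in logarithmic-size blocks is a known technique; see Halldórsson [3] for hereditary subset problems. Only its application here is new.

**Theorem 3** uses the standard method of hiding a random clause behind a fixed function [1, 2, 4]. The instances are adapted from [1], including the geometric layers. We hide the clause by spoiling one element in each small group. This makes the value of the planted solution deterministic and the probability estimate a single product, with no binomial coefficients and no pigeonhole or union bound over layers. The better exponent comes from giving the first layer constant size.

No proof below relies on an outside result.

## 2. Width $k$: proof of Theorem 1

Query all singletons, and let $w$ be the additive function with
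$$w(v)=f(\{v\})=\max_i f_i(v).$$
Every clause is at most $w$. Removing an element with $w(v)\le0$ from a set lowers no clause, so we discard all such elements. If none remain, we return $\emptyset$.

Call a set $B$ *tight* if $f(B)=w(B)$. Equivalently, some clause agrees with $w$ on every element of $B$. Singletons are tight, and subsets of tight sets are tight. Hence one scan of a nonempty set, keeping each element that preserves tightness, finds a nonempty inclusion-maximal tight subset.

> **Algorithm.**
>
> 1. Partition $V$ into parts $B_1,\dots,B_\ell$ by repeatedly removing a maximal tight subset of the remaining elements.
> 2. For each ordered pair $p\ne q$, start from $X=B_p$ and scan $B_q$, adding each element to $X$ if this increases $f(X)$.
> 3. Return the best set queried.

Let $M$ be the value returned.

For each part, choose a clause that agrees with $w$ on it. By maximality, this clause agrees with $w$ on no element of a later part. So the chosen clauses are distinct, and $\ell\le k$. Number the clauses so that $f_j$ agrees with $w$ on $B_j$. The singletons, Step 1 and Step 2 together take at most $n+\ell n+(\ell-1)n\le2kn$ queries.

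Choose a set $O$ and an index $p$ with $\mathrm{OPT}(f)=f_p(O)$. Each part contributes at most $M$ to this value:
$$f_p(O\cap B_j)\le w(B_j)=f(B_j)\le M. \tag{1}$$
If $\ell<k$, we are done. So let $\ell=k$. It suffices to find two parts that *together* contribute at most $M$.

Among the indices $q\ne p$, choose one maximizing $f_q(B_p)$, and consider the scan for $(p,q)$. Its current set always has the form $X=B_p\cup S$ with $S\subseteq B_q$. For every $i\ne p$,
$$f_i(X)=f_i(B_p)+f_i(S)\le f_q(B_p)+w(S)=f_q(X).$$
Thus $f(X)$ is attained by $f_p$ or by $f_q$. Both clauses give the next scanned element $v\in B_q$ weight at least $f_p(v)$, because $f_q(v)=w(v)$. Therefore
$$f(X+v)\ge f(X)+f_p(v).$$
So the greedy step at $v$ gains at least $\max(f_p(v),0)$. Summing over the scan gives
$$M\ \ge\ w(B_p)+\sum_{v\in B_q}\max(f_p(v),0)\ \ge\ f_p(O\cap B_p)+f_p(O\cap B_q).$$
Adding (1) for the other $k-2$ parts yields $\mathrm{OPT}(f)\le(k-1)M$. ∎

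## 3. Unrestricted width: proof of Theorem 2

Split $V$ arbitrarily into $b$ parts $B_1,\dots,B_b$, each of size at most $\lceil n/b\rceil$. Query every subset of every part and return the best one, of value $M$. If $\mathrm{OPT}(f)=f_p(O)$, then
$$\mathrm{OPT}(f)=\sum_{j=1}^b f_p(O\cap B_j)\le\sum_{j=1}^b f(O\cap B_j)\le bM.$$

For $b=\min(n,\lfloor\epsilon n\rfloor)$ we have $n/b=O(1)$. For $b=\lfloor\epsilon n/\ln n\rfloor$ we have $n/b=(\ln n)/\epsilon+o(1)$. These choices give the stated query bounds for large $n$, and bounded $n$ is handled by exhaustive search. ∎

## 4. Lower bounds: proof of Theorem 3

The next lemma says that if $g$ dominates an additive function on small sets, then most of that additive function can be hidden behind $g$.

**Lemma 4.** Let $V$ be partitioned into groups of size $r\ge2$. Let $u\ge0$ be additive, with equal weights within each group. Let $g\ge0$ be a nonzero XOS function, and let $t>0$ satisfy
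$$u(X)\le g(X)\quad\text{whenever }|X|\le t. \tag{2}$$
Put
$$T=e^{t/r},\qquad \beta=\frac{(1-1/r)\,u(V)}{\mathrm{OPT}(g)},$$
and let $1\le\alpha<\beta$. Then there is a random clause $h$ such that $f=\max(g,h)$ has the following properties.

* **(a)** For every algorithm and every $\delta\in(0,1)$, the first $\delta T$ queries to $f$ include an $\alpha$-maximizer with probability at most $\delta$.
* **(b)** An algorithm that is an $\alpha$-approximation for every possible $f$ makes at least $(1/\alpha-1/\beta)T$ queries in expectation on input $g$.

*Proof.* Independently in each group, mark one uniformly random element. Let $h(v)=-u(V)$ if $v$ is marked, and $h(v)=u(v)$ otherwise. The set of unmarked elements shows that, for every outcome,
$$\mathrm{OPT}(f)\ge(1-1/r)\,u(V)=\beta\,\mathrm{OPT}(g).$$

Fix a set $X$. If $f(X)\ne g(X)$, then $h(X)>g(X)\ge0$. So $X$ has no marked element, hence $u(X)=h(X)>g(X)$, and (2) forces $|X|>t$. A fixed set of more than $t$ elements avoids all marks with probability
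$$\prod_{\text{groups }G}\Bigl(1-\frac{|X\cap G|}{r}\Bigr)\le e^{-|X|/r}\le\frac1T.$$
Thus $\Pr[f(X)\ne g(X)]\le1/T$ for every fixed $X$.

Fix the algorithm's random choices and run it on $g$. These queries do not depend on the marks. For any $Q$, with probability at least $1-Q/T$ the functions $f$ and $g$ agree on the first $Q$ of them (or on all of them, if there are fewer). In that event the run on $f$ has the same first $Q$ queries, and each has value at most
$$\mathrm{OPT}(g)\le\mathrm{OPT}(f)/\beta<\mathrm{OPT}(f)/\alpha.$$
Taking $Q=\lfloor\delta T\rfloor$ and averaging over the algorithm's random choices proves (a).

For (b), take $Q$ to be the number $N$ of queries in the run on $g$. If $Y$ is the output on $f$, then
$$\mathbb E_h\bigl[f(Y)/\mathrm{OPT}(f)\bigr]\le 1/\beta+N/T.$$
Averaging over the algorithm's random choices gives $1/\alpha\le1/\beta+\mathbb E[N]/T$. ∎

We now apply the lemma twice. Elements of weight zero in every clause affect no value, so an instance on fewer than $n$ elements can be padded to exactly $n$.

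**Unrestricted width.** Split $n'=2\lfloor n/2\rfloor$ elements into pairs, so that $r=2$, and take
$$t=\frac{n'}{4\alpha},\qquad u(X)=\frac{|X|}{t},\qquad g(X)=\max_v|X\cap\{v\}|=\min(|X|,1).$$
Condition (2) is immediate. We have $\beta=2\alpha$ and $e^{t/r}\ge e^{(n-1)/(8\alpha)}$. Since $1/\alpha-1/\beta=1/(2\alpha)$, Lemma 4 gives both claims.

**Width $k$.** Put $r=\lceil2k/\epsilon\rceil$ and $m=\lfloor(n/(2r))^{1/(k-2)}\rfloor$, with $n$ large enough that $m\ge2$. Take disjoint layers $L_0,\dots,L_{k-2}$, where $L_i$ consists of $m^i$ groups of size $r$. This uses at most $2rm^{k-2}\le n$ elements.

Give each $v\in L_i$ weight $u(v)=m^{-i}$, so that every layer has weight $r$, and let
$$g(X)=\Bigl(1+\frac1r\Bigr)\max_i u(X\cap L_i).$$
Then $\mathrm{OPT}(g)=r+1$. Also, $g$ has width $k-1$, so $f$ has width $k$.

Condition (2) holds with $t=m/r$. Indeed, suppose $0<|X|\le m/r$, and let $L_j$ be the first layer that $X$ meets. The elements of $X$ in later layers have total weight at most
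$$\frac mr\cdot m^{-j-1}=\frac{m^{-j}}r\le\frac{u(X\cap L_j)}r,$$
so $u(X)\le(1+1/r)\,u(X\cap L_j)\le g(X)$. Finally,
$$\beta=(k-1)\frac{r-1}{r+1}>k-1-\epsilon=\alpha,\qquad T=e^{m/r^2}=2^{\Omega(n^{1/(k-2)})}.$$
Since $1/\alpha-1/\beta$ is a positive constant, Lemma 4 again gives both claims. ∎

**Remark.** The lower bounds of [1] are phrased as "at least $\delta T$ calls with probability at least $1-\delta$". Their proofs count the calls needed to find an $\alpha$-maximizer, which is what Lemma 4(a) bounds. Lemma 4(b) covers algorithms whose guarantee holds only in expectation.

As in the proofs of [1], our hard distribution depends on $\alpha$. For algorithms that always return an $\alpha$-maximizer, this dependence can be removed. If a run on $g$ stops after $N<T$ queries, the proof of Lemma 4 shows that it fails on one of the finitely many possible $f$. Such an algorithm therefore makes at least $T$ queries on $g$ with probability one. For unrestricted width, the same $g$ works for every $\alpha$.

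## References

[1] Y. Filmus, Y. Kawase, Y. Kobayashi and Y. Yamaguchi. Tight approximation for unconstrained XOS maximization. *Mathematics of Operations Research* 46(4):1599–1610, 2021. arXiv:1811.09045.

[2] G. Amanatidis, P. Kleer and G. Schäfer. Budget-feasible mechanism design for non-monotone submodular objectives: offline and online. *Proceedings of ACM EC*, 2019. arXiv:1905.00848.

[3] M. M. Halldórsson. Approximations of weighted independent set and hereditary subset problems. *Journal of Graph Algorithms and Applications* 4(1):1–16, 2000.

[4] V. Mirrokni, M. Schapira and J. Vondrák. Tight information-theoretic lower bounds for welfare maximization in combinatorial auctions. *Proceedings of ACM EC*, 2008.
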